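\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{theoi}{Theorem}
\newtheorem*{coroi}{Corollary}
\swapnumbers
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\ki}{{\mathcal I}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\len}{length}

\begin{document}

\title[Restrictions to arbitrary complete intersections]
{On the restrictions of stable sheaves to arbitrary complete intersections}
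\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a slope stable vector bundle on a smooth projective variety remains stable on \emph{every} complete intersection of positive dimension and sufficiently large degrees. The complete intersection may be reducible or non-reduced, no relation between the degrees is required, and the characteristic is arbitrary. The same result holds for stable Cohen--Macaulay sheaves on any projective scheme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{restriction theorem} states that a (semi-)stable sheaf on a projective variety remains (semi-)stable on suitable complete intersections of large degree. V.B.~Mehta and A.~Ramanathan proved such theorems for general complete intersections in \cite{mr1} and \cite{mr3}. Explicit degrees were found by H.~Flenner \cite{fl} for semi-stability in characteristic zero. General hypersurface sections of pure sheaves are treated in \cite{pa}.

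F.~Bogomolov showed in \cite{bo} that a stable bundle on a complex surface is stable on every \emph{smooth} curve in a large multiple of the polarization. This was extended to normal divisors, in all dimensions and characteristics, by A.~Langer \cite{la}, and to irreducible divisors in complex varieties by S.~Feyzbakhsh \cite{fe}.

Since the work of C.~Simpson \cite{si}, stability makes sense on any projective scheme. One can therefore ask whether a restriction theorem needs any hypothesis at all on the complete intersection, apart from its degrees. To our knowledge this question was open. We show here that for vector bundles, and more generally for Cohen--Macaulay sheaves, no hypothesis is needed.

\subsection{Stable sheaves on projective schemes}\label{intro1}

Let $\kk$ be an algebraically closed field and $\PP$ a projective space over $\kk$. Sheaves on closed subschemes of $\PP$ are viewed as sheaves on $\PP$. If $\ke$ is a coherent sheaf of dimension $n\geq1$, its \emph{multiplicity} $r(\ke)$ and its \emph{slope} $\mu(\ke)$ are defined by
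\[\chi(\ke(t))\ =\ r(\ke)\Big(\frac{t^n}{n!}+\mu(\ke)\frac{t^{n-1}}{(n-1)!}+\cdots\Big).\]
A pure sheaf $\ke$ is \emph{semi-stable} (resp.\ \emph{stable}) if $\mu(\kf)\leq\mu(\ke)$ (resp.\ $<$) whenever $\kf\subset\ke$ and $0<r(\kf)<r(\ke)$. For torsion free sheaves on a smooth variety this is Mumford--Takemoto stability. For $n=1$ it is Simpson stability.

We say that $\ke$ is \emph{Cohen--Macaulay of dimension $n$} if it has dimension $n$ and depth $n$ at every closed point of its support.

\subsection{Complete intersections}\label{intro2}

Let $\ke$ be Cohen--Macaulay of dimension $n$, with support $X$. Let $f_1,\ldots,f_c$ be forms on $\PP$ of positive degrees $d_1,\ldots,d_c$, with $1\leq c\leq n-1$, and let $Z$ be their zero scheme. We say that $Z$ \emph{meets $X$ properly} if $\dim(X\cap Z)=n-c$. In this case $\ke_{|Z}$ is Cohen--Macaulay of dimension $n-c$.

The case $c=1$ is accessible to Bogomolov's method (cf.\ \ref{hyp}). But the degree required by this method depends on the sheaf, whose invariants grow each time it is restricted. So iterating it only reaches degrees $d_1\ll d_2\ll\cdots\ll d_c$. The main difficulty is to treat degrees of comparable size, for example equal degrees.

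\subsection{Main results}\label{intro3}

The following is proved in \ref{main}.

\begin{theoi}
Let $\ke$ be a stable Cohen--Macaulay sheaf of dimension $n\geq2$ on $\PP$. There is an integer $d_0$, depending only on the numbers $h^i(\ke(t))$, with the following property. If $Z$ is defined by $c$ forms of degrees at least $d_0$, with $1\leq c\leq n-1$, and meets the support of $\ke$ properly, then $\ke_{|Z}$ is stable.
\end{theoi}

For vector bundles this gives (cf.\ \ref{bundles}):

\begin{coroi}
Let $X\subset\PP$ be a smooth irreducible variety of dimension at least $2$, and $P$ a polynomial. There is an integer $d_0$ such that every stable vector bundle on $X$ with Hilbert polynomial $P$ is stable on every complete intersection $Z\subset X$ of positive dimension and degrees at least $d_0$. Non-isomorphic bundles have non-isomorphic restrictions.
\end{coroi}

So the moduli space of these bundles maps injectively to the Simpson moduli space of every such $Z$. We give an application to multiple curves in \ref{mult}. The theorem becomes false if ``stable'' is replaced by ``semi-stable'' (cf.\ \ref{semi}). We do not treat sheaves that are not Cohen--Macaulay, and we make no attempt to optimize $d_0$.

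\subsection{Plan of the following sections}

In Section 2 we define stability for graded modules of any dimension, including modules of finite length. We then treat one hypersurface. The argument is that of Bogomolov and Langer, written for modules.

In Section 3 we introduce a quantitative form of semi-stability for modules of finite length, which is preserved by direct sums of copies of a module. We prove an exchange theorem, which allows one equation to be replaced by another. Its constants do not depend on the length of the module. This is the main new step.

In Section 4 we write $f_i=L_i^{d_i}$, where the $L_i$ are commuting matrices of linear forms. The construction of such matrices is due to J.~Backelin and J.~Herzog \cite{bh}, and was applied to complete intersections in \cite{hub}. As we recall, commuting linear forms with non-commutative coefficients also occur in recent work on the conjecture of Eisenbud, Green and Harris \cite{egh}. We claim no novelty for this device, and we use no result on that conjecture. The size of the matrices is unbounded, which is why Section 3 is needed. We apply it to the quotients of $\ke$ by bounded powers of the $L_i$.

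In Section 5 we pass from bounded powers to arbitrary powers, and prove the statements of \ref{intro3}. The inequality on slopes used in this step is the one of J.-M.~Dr\'ezet \cite[lemme 5.1.1]{dr}.

\section{Preliminaries}

In this section and the next, $R$ is a graded $\kk$-algebra generated by finitely many elements of degree $1$, and $\mathfrak m$ is its irrelevant ideal. Modules are finitely generated and graded. Submodules and elements are homogeneous.

\subsection{Invariants of graded modules}\label{inv}

Fix $m\geq0$. For a module $A$ of Krull dimension at most $m$, write
\[\sum_t\dim(A_t)z^t\ =\ \frac{\sum_jh_jz^j}{(1-z)^m},\]
and put, for a real number $x$,
\[r(A)=\sum_jh_j,\qquad w(A)=\sum_jjh_j,\qquad v_x(A)=\sum_j(j-x)^2h_j.\]
These numbers are additive in exact sequences. If $\dim A=m$, then $r(A)>0$, and we call $\nu(A)=w(A)/r(A)$ the \emph{mean degree} of $A$. We have
\begin{equation}\label{var}
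v_x(A)\ =\ v_{\nu(A)}(A)+r(A)(\nu(A)-x)^2.
\end{equation}
If $A$ is Cohen--Macaulay of dimension $m$, all the $h_j$ are non-negative. If $m=0$, then $h_j=\dim A_j$ and $r(A)$ is the length of $A$.

A non-zero module is \emph{pure} of dimension $m$ if all its non-zero submodules have dimension $m$. For such a module $A$ and a submodule $K$, put
\[\rho(K)=\frac{r(K)}{r(A)},\qquad\delta(K)=w(K)-\nu(A)r(K).\]

\begin{defi}
The module $A$ is \emph{semi-stable} if $\delta(K)\geq0$ for every submodule $K$. It is \emph{stable} if moreover $\delta(K)>0$ whenever $0<\rho(K)<1$.
\end{defi}

These notions are invariant under shifts of the grading. A submodule $K$ is \emph{saturated} if $A/K$ is zero or pure of dimension $m$. Every $K$ is contained in a unique saturated submodule $K^{\rm sat}$ with the same $\rho$, and
\begin{equation}\label{sat}
\delta(K)-\delta(K^{\rm sat})\ =\ \text{multiplicity of $K^{\rm sat}/K$ in dimension $m-1$}\ \geq\ 0.
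\end{equation}

For $m\geq1$ the usual arguments (cf.\ \cite[1.3, 1.6]{hl}) give the following facts. A pure module has a Harder--Narasimhan filtration, whose factors are semi-stable with strictly increasing mean degrees. If $A$, $A'$ are semi-stable of dimension $m$ and $\nu(A)<\nu(A')$, every homomorphism $A\to A'$ of degree $0$ vanishes.

If $m\geq2$, the sheaf on ${\rm Proj}(R)$ associated with $A$ has multiplicity $r(A)$ and slope $m/2-\nu(A)$. So a pure module of dimension at least $2$ is (semi-)stable if and only if its sheaf is.

\begin{lemm}\label{easy}
Let $A$ be Cohen--Macaulay of dimension $m\geq1$, and let $g\in R_b$, $b\geq1$, be a non-zero-divisor on $A$. Then $r(A/gA)=b\,r(A)$ and $\nu(A/gA)=\nu(A)+(b-1)/2$. If $K\subset A$ is saturated, then $K/gK$ is a submodule of $A/gA$, and
\[\rho(K/gK)=\rho(K),\qquad\delta(K/gK)=b\,\delta(K).\]
In particular, if $A/gA$ is semi-stable (resp.\ stable), so is $A$.
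\end{lemm}

\begin{proof}
The associated primes of $A/K$ are among those of $A$. So $g$ is a non-zero-divisor on $A/K$, and $K/gK\to A/gA$ is injective. Passing from $A$ to $A/gA$, or from $K$ to $K/gK$, multiplies $\sum h_jz^j$ by $1+z+\cdots+z^{b-1}$. This gives the formulas. The last assertion follows from them and from \eqref{sat}.
\end{proof}

\subsection{The case of one hypersurface}\label{hyp}

We use Bogomolov's inequality on projective space: a semi-stable torsion free sheaf of rank $r$ on $\PP^l$, $l\geq2$, satisfies $c_1^2-2r\,{\rm ch}_2\geq0$. In characteristic zero see \cite[7.3]{hl}. In positive characteristic the inequality holds for strongly semi-stable sheaves \cite[Theorem 3.2]{la}, and semi-stable sheaves on $\PP^l$ are strongly semi-stable \cite{mr2}.

\begin{lemm}\label{bog}
If $A$ is semi-stable of dimension $m\geq1$, then $v_{\nu(A)}(A)\leq r(A)^3$.
\end{lemm}

\begin{proof}
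Put $r=r(A)$. A system of parameters of degree $1$ makes $A$ a torsion free module of rank $r$ over $P=\kk[x_1,\ldots,x_m]$. Let
\[0=A^0\subset A^1\subset\cdots\subset A^p=A\]
be its Harder--Narasimhan filtration as a $P$-module, with factors $T_1,\ldots,T_p$.

Suppose that $\nu(T_{i+1})>\nu(T_i)+1$. Then for each $x\in R_1$ the $P$-linear map $x:A^i(-1)\to A/A^i$ vanishes. So $A^i$ is an $R$-submodule, which contradicts the semi-stability of $A$. Since $p\leq r$, it follows that $|\nu(T_i)-\nu(A)|\leq r$ for all $i$.

By \eqref{var} it now suffices to show that $v_{\nu(T)}(T)\leq0$ for every semi-stable torsion free $P$-module $T$. If $m=1$, then $T$ is free with all its generators in one degree, and $v_{\nu(T)}(T)=0$. If $m=2$, the same is true of $T^{\vee\vee}$, and $v_{\nu(T)}(T)=-2\len(T^{\vee\vee}/T)$. If $m\geq3$, the sheaf of $T$ on $\PP^{m-1}$ has class $\sum h_j[\ko(-j)]$. Thus $c_1=-w(T)$ and $2\,{\rm ch}_2=v_0(T)$, and the assertion is Bogomolov's inequality.
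\end{proof}

\begin{prop}\label{one}
Let $A$ be a stable Cohen--Macaulay module of dimension $m\geq1$, and let $g\in R_b$ be a non-zero-divisor on $A$. If $b>2r(A)^4$, then $A/gA$ is stable.
\end{prop}

\begin{proof}
Put $r=r(A)$ and $x=\nu(A)+b/2=\nu(A/gA)+1/2$. Let $\overline K\subset A/gA$ be a submodule with $0<\rho(\overline K)<1$, and let $K$ be its inverse image in $A$. Write the Hilbert series of $\overline K=K/gA$ as $(\sum q_jz^j)/(1-z)^{m-1}$. Then
\[v_x(gA)-v_x(K)\ =\ \sum_jq_j\big((j+1-x)^2-(j-x)^2\big)\ =\ 2\delta(\overline K).\]
Since $gA\simeq A(-b)$ is Cohen--Macaulay, \eqref{var} gives $v_x(gA)\geq rb^2/4$.

Let $r_i$ and $\nu(A)+y_i$ be the multiplicities and the mean degrees of the Harder--Narasimhan factors of $K$. Then $\sum r_i=r$. The first factor is a submodule of $A$. The last one contains a quotient of $gA$ with the same multiplicity. Hence $0\leq y_i\leq b$ for all $i$. By \eqref{var} and Lemma \ref{bog},
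\[v_x(K)\ \leq\ r^3+\sum_ir_i\Big(y_i-\frac b2\Big)^2\ =\ r^3+\frac{rb^2}4-\sum_ir_iy_i(b-y_i).\]

If $y_1=0$, the stability of $A$ gives $r_1=r$. Then $w(K)=w(A)$, that is $\rho(\overline K)=1$. If $y_1=b$, then $w(K)=w(gA)$, that is $\rho(\overline K)=0$. Therefore $0<y_1<b$. The numbers $r_1y_1$ and $r_1(b-y_1)$ are then positive elements of $\frac1r\Z$, so $r_1y_1(b-y_1)\geq b/(2r)$. We obtain
\[2\delta(\overline K)\ \geq\ \frac b{2r}-r^3\ >\ 0.\qedhere\]
\end{proof}

\section{Uniform modules of finite length}

All modules in this section have finite length. For $K\subset A$ we thus have
\[\delta(K)=\sum_t(t-\nu(A))\dim K_t.\]

\subsection{Definition and duality}\label{unif}

\begin{defi}
Let $C>0$. A non-zero module $A$ is \emph{$C$-uniform} if for every submodule $K$ and every $t$,
\[\big|\dim K_t-\rho(K)\dim A_t\big|\ \leq\ C\,\delta(K).\]
\end{defi}

A $C$-uniform module is semi-stable, and its shifts are $C$-uniform.

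Let $D$ be an integer and $A^*$ the $\kk$-dual of $A$, graded by $(A^*)_t=(A_{D-t})^*$. Its submodules are the orthogonals $K^\perp$ of the submodules $K$ of $A$, and
\[\dim K^\perp_{D-t}=\dim A_t-\dim K_t,\qquad\rho(K^\perp)=1-\rho(K),\qquad\delta(K^\perp)=\delta(K).\]
So $A^*$ is $C$-uniform if $A$ is.

\begin{lemm}\label{sum}
Let $B$ be a stable module of length $\ell$, and $W\neq0$ a finite dimensional vector space. Then $B\ot W$ is $\ell^2$-uniform.
\end{lemm}

\begin{proof}
If $K\subset B$ is neither $0$ nor $B$, then $\delta(K)$ is a positive element of $\frac1\ell\Z$. So $B$ is $\ell^2$-uniform. Now let $K\subset B\ot W$. A complete flag of $W$ induces a filtration of $K$ whose factors $K^u$ are submodules of $B$. We have $\delta(K)=\sum_u\delta(K^u)$ and
\[\dim K_t-\rho(K)\dim(B_t\ot W)\ =\ \sum_u\big(\dim K^u_t-\rho(K^u)\dim B_t\big).\]
The triangle inequality gives the result.
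\end{proof}

\subsection{The exchange theorem}

\begin{theo}\label{exch}
Let $b$, $s$ be positive integers and $C>0$. There are $D_1$ and $C_1$, depending only on $b$, $s$, $C$, with the following property.

Let $A\neq0$ be a module concentrated in degrees $[0,D]$, with $D\geq D_1$, and let $g\in R_b$. Suppose that $B=A/gA$ is concentrated in degrees $[0,s]$, that $B'=\{y\in A;\ gy=0\}$ is concentrated in degrees $[D-s,D]$, and that $B$, $B'$ are $C$-uniform. Then:
\begin{enumerate}
\item $A$ is $C_1$-uniform.
\item If $K\subset A$ satisfies $\delta(K)=0$, its image $K^0$ in $B$ satisfies $\delta(K^0)=0$ and $\rho(K^0)=\rho(K)$.
\end{enumerate}
\end{theo}

\begin{proof}
We take $D$ large. The constants in the symbols $O(\cdot)$ depend only on $b$, $s$, $C$. Let $K\subset A$ be a submodule, and put
\[\ell=\len B,\qquad\nu=\nu(A),\qquad\alpha(t)=\dim A_t,\qquad\phi(t)=\dim K_t.\]

\emph{Step 1: the filtration by the powers of $g$.} For $i\geq0$ let $K^i$ be the image in $B$ of $\{y\in A;\ g^iy\in K\}$. Then $K^0\subset K^1\subset\cdots$. Multiplication by $g$ is injective on $A_t$ for $t<D-s$. So for $t\leq D-s$ the map $g^i:B_{t-ib}\to(g^iA/g^{i+1}A)_t$ is bijective, and
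\begin{equation}\label{hilb}
\alpha(t)=\sum_{i\geq0}\dim B_{t-ib},\qquad\phi(t)=\sum_{i\geq0}\dim K^i_{t-ib}.
\end{equation}
These maps are surjective for every $t$, so $\alpha(t)\leq\ell$ always. On $[s,D-s]$ the function $\alpha$ has period $b$, and its sum over a period is $\ell$. Hence
\begin{equation}\label{size}
\len A=\ell\Big(\frac Db+O(1)\Big),\qquad\nu=\frac D2+O(1).
\end{equation}

Put $\Phi(t)=\phi(t)+\cdots+\phi(t+b-1)$. We use it only for $t=D/2+O(1)$. There it is non-decreasing, because $g$ is injective. Moreover
\begin{equation}\label{window}
\len K^i\ \leq\ \Phi(t)\qquad\text{if }\ ib+s\leq t.
\end{equation}
Indeed, for each $j\in[0,s]$ there is an $i'\geq i$ with $t\leq j+i'b<t+b$, and $K^i_j\subset K^{i'}_j$. So \eqref{window} follows from \eqref{hilb}.

\emph{Step 2: the two halves of $\delta(K)$.} Let $T=\lfloor\nu\rfloor$ and $u=s+2b$. Put
\[\lambda=\frac{\Phi(T)}\ell,\qquad\theta=\Phi(T)-\Phi(T-u),\qquad\theta^*=\Phi(T+u)-\Phi(T).\]
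Then $\theta,\theta^*\geq0$. Since $\sum(t-\nu)\alpha(t)=0$, we have $\delta(K)=H+H^*$, where
\[H=\sum_{t\leq\nu}(\nu-t)\big(\lambda\alpha(t)-\phi(t)\big),\qquad
H^*=\sum_{t\geq\nu}(t-\nu)\big(\phi(t)-\lambda\alpha(t)\big).\]
By \ref{unif}, the dual $A^*$ satisfies the hypotheses of the theorem. Replace $(A,K,T)$ by $(A^*,K^\perp,D-T-b+1)$. This changes $\nu$ into $D-\nu$ and $\lambda$ into $1-\lambda$. It exchanges $\theta$ with $\theta^*$ and $H$ with $H^*$, and it preserves the inequality $|T-\nu|\leq b$. This inequality is the only property of $T$ used in Step 3. So the estimates of that step also apply to the dual.

\emph{Step 3: the estimate of $H$.} By \eqref{hilb}, $H$ is the sum, over the $i\geq0$ such that $ib\leq\nu$, of
\[H_i\ =\ \sum_j\max(\nu-j-ib,0)\,\big(\lambda\dim B_j-\dim K^i_j\big).\]
Let $p$ be the largest integer with $pb+s\leq T-u$. Then $p=D/(2b)+O(1)$. For $0\leq i\leq p$ put
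\[x_i=\lambda\ell-\len K^i,\qquad\delta_i=\delta(K^i),\]
and let $\sigma=\sum_{i=0}^p(x_i+\delta_i)$. We have $\delta_i\geq0$ because $B$ is semi-stable, and $x_i\geq\theta$ by \eqref{window}.

For $i\leq p$ and $j\leq s$ we have $\nu-j-ib\geq1$. Therefore
\begin{equation}\label{left}
H_i\ =\ \big(\nu-ib-\nu(B)\big)x_i+\delta_i\ \geq\ x_i+\delta_i.
\end{equation}
Since $B$ is $C$-uniform, we also have, for $i\leq p$,
\begin{equation}\label{dev1}
|\dim K^i_j-\lambda\dim B_j|\ \leq\ C\delta_i+x_i.
\end{equation}
The inclusion $K^i\subset K^p$ gives $\theta\leq x_p\leq x_i$ and $\delta_p\leq\delta_i+sx_i$. Averaging over $0\leq i\leq p$, we find
\begin{equation}\label{small}
\theta+x_p+\delta_p\ =\ O(\sigma/D).
\end{equation}
Let $\sigma^*$ be the analogue of $\sigma$ for the dual. Then likewise $\theta^*=O(\sigma^*/D)$.

There remain the $i>p$ with $ib\leq\nu$. Their number is $O(1)$, and they satisfy $\nu-ib=O(1)$ and $ib+s\leq T+u$. By \eqref{window}, the length of $K^i/K^p$ is at most $x_p+\theta^*$. So \eqref{dev1} and \eqref{small} give, for these $i$,
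\begin{equation}\label{dev2}
|\dim K^i_j-\lambda\dim B_j|\ \leq\ C\delta_p+2x_p+\theta^*\ =\ O\big((\sigma+\sigma^*)/D\big).
\end{equation}
Together with \eqref{left}, this shows that $H\geq\sigma-O((\sigma+\sigma^*)/D)$.

\emph{Step 4: conclusion.} Add the same estimate for $H^*$. For $D$ large we obtain
\begin{equation}\label{gain}
\delta(K)\ \geq\ \frac{\sigma+\sigma^*}2.
\end{equation}
By \eqref{hilb}, \eqref{dev1}, \eqref{dev2} and \eqref{gain}, we have
\[|\phi(t)-\lambda\alpha(t)|=O(\delta(K))\]
for $t\leq\nu$, and by duality for all $t$. Summing over $t$ gives
\[|\rho(K)-\lambda|\len A=O(D\,\delta(K)).\]
By \eqref{size} this implies $|\rho(K)-\lambda|\,\ell=O(\delta(K))$. Since $\alpha(t)\leq\ell$, we conclude that $|\phi(t)-\rho(K)\alpha(t)|=O(\delta(K))$. This is (1).

If $\delta(K)=0$, then $\rho(K)=\lambda$, and $x_0=\delta_0=0$ by \eqref{gain}. This is (2).
\end{proof}

\section{Roots of the equations}\label{roots}

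From now on $S$ is the homogeneous coordinate ring of $\PP$, and $\ke$ is a stable Cohen--Macaulay sheaf of dimension $n\geq2$, with support $X$. A \emph{constant} is a number depending only on the $h^i(\ke(t))$.

In this section and in \ref{crit} we fix $n-1$ forms $f_1,\ldots,f_{n-1}$, of positive degrees $d_1,\ldots,d_{n-1}$, whose common zero set in $X$ has dimension $1$. Any $q$ of them then cut $X$ in dimension $n-q$.

\subsection{Matrices of linear forms}

\begin{lemm}[cf.\ \cite{bh}, \cite{hub}]\label{mat}
There are a finite dimensional vector space $W\neq0$ and commuting elements $L_1,\ldots,L_{n-1}$ of $S_1\ot\End(W)$ such that $L_i^{d_i}=f_i\cdot I_W$.
\end{lemm}

\begin{proof}
It suffices to treat one form $f$ of degree $d$, and then to let the $L_i$ act on the different factors of a tensor product. Write $f=\sum_{u=1}^q\prod_{i\in\Z/d}l_{u,i}$, where the $l_{u,i}$ are linear forms. Let $\zeta\in\kk$ be a root of the $d$-th cyclotomic polynomial.

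On a vector space with basis $(\epsilon_i)_{i\in\Z/d}$, define $\Theta\epsilon_i=\zeta^i\epsilon_i$ and $U_u\epsilon_i=l_{u,i}\epsilon_{i+1}$. On its $q$-th tensor power put
\[Y_u\ =\ \Theta^{\ot(u-1)}\ot U_u\ot I^{\ot(q-u)}.\]
Then $Y_u^d=\prod_il_{u,i}$, and $Y_vY_u=\zeta Y_uY_v$ for $u<v$. For $0<i<d$ the Gaussian binomial coefficient $\binom di_z$ is divisible in $\Z[z]$ by the $d$-th cyclotomic polynomial, so it vanishes at $\zeta$. Hence $(\sum Y_u)^d=\sum Y_u^d=f$.
\end{proof}

We fix such $W$ and $L_i$.

\subsection{The modules $M^e[j]$}\label{mod}

Let $M=\bigoplus_tH^0(\ke(t))$. Since $\ke$ is Cohen--Macaulay, this $S$-module is finitely generated, and the set
\[\Sigma=\{t\in\Z;\ H^i(\ke(t))\neq0\text{ for some $i$ with }0<i<n\}\]
is finite. Put $a=2^n|\Sigma|+1$, and let $R$ be the Veronese ring defined by $R_t=S_{at}$.

For an $S$-module $N$ and $j\in\Z$, let $N[j]$ be the $R$-module with components $N[j]_t=N_{j+at}$. Thus $N[j+a]=N[j](1)$. If the sheaf $\mathcal N$ of $N$ has dimension $l\geq1$, then
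\begin{equation}\label{ver}
r(N[j])=a^lr(\mathcal N),\qquad\nu(N[j])=\frac{l+1}2-\frac{\mu(\mathcal N)+j}a.
\end{equation}
The submodules of $N[j]$ define subsheaves of $\mathcal N$, and every subsheaf arises in this way. So if $N[j]$ is pure, it is stable if and only if $\mathcal N$ is.

We call $j$ \emph{good} if $j\notin\Sigma+a\Z$. In this case $H^i_{\mathfrak m}(M[j])=0$ for $i\leq n$. So $M[j]$ is a stable Cohen--Macaulay module of dimension $n+1$.

Let $J\subset\{1,\ldots,n-1\}$, and let $e=(e_i)_{i\in J}$ be a family of positive integers. Put
\[M^e\ =\ (M\ot W)\Big/\sum_{i\in J}L_i^{e_i}(M\ot W),\]
and let $\ke^e$ be the associated sheaf. The $L_i$ act on $M^e$ and on $\ke^e$. We say that $(j,e)$ is \emph{good} if $j-\sum_{i\in I}e_i$ is good for every $I\subset J$. By the choice of $a$, for each $e$ there is a $j$ such that $(j,e)$ is good.

\begin{lemm}\label{cm}
Suppose that $(j,e)$ is good. Then $M^e[j]$ is Cohen--Macaulay of dimension $n+1-|J|$, and
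\[r(\ke^e)=r(\ke)\dim(W)\prod_{i\in J}e_i,\qquad\mu(\ke^e)=\mu(\ke)-\frac12\sum_{i\in J}e_i.\]
If $i\in J$, and $\hat e$ is obtained from $e$ by omitting $e_i$, the sequence
\begin{equation}\label{seq}
0\lra M^{\hat e}[j-e_i]\xrightarrow{\ L_i^{e_i}\ }M^{\hat e}[j]\lra M^e[j]\lra0
\end{equation}
is exact.
\end{lemm}

\begin{proof}
We use induction on $|J|$, the case $J=\emptyset$ being known. The pairs $(j-e_i,\hat e)$ and $(j,\hat e)$ are good. So the first two modules of \eqref{seq} are Cohen--Macaulay of dimension $n+2-|J|$. They are killed by powers of the $f_l$, $l\in J\setminus\{i\}$. The $f_l$, $l\in J$, cut $X$ in dimension $n-|J|$, so $f_i^a\in R$ is a non-zero-divisor on these modules.

A power of $f_i^a$ is a multiple of $L_i^{e_i}$. Hence the first map of \eqref{seq} is injective, and its cokernel $M^e[j]$ has dimension at most $n+1-|J|$. Its depth is at least $n+1-|J|$. Finally
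\[\chi(\ke^e(t))=\chi(\ke^{\hat e}(t))-\chi(\ke^{\hat e}(t-e_i)).\]
This gives the formulas, and shows that $M^e[j]\neq0$.
\end{proof}

\subsection{The case of bounded exponents}\label{bounded}

Define constants $b_1,\ldots,b_{n+1}$ by
\[b_i\ =\ 2\big(a^nr(\ke)\,b_1\cdots b_{i-1}\big)^4+1.\]
Choose general elements $g_i\in R_{b_i}$. Then for $0\leq q\leq n-1$ the forms
\[f_1,\ldots,f_q,\ g_{q+1},\ldots,g_{n+1}\]
have no common zero on $X$. By Proposition \ref{one}, applied $n+1$ times, the module of finite length
\[B[j]\ =\ M[j]/(g_1,\ldots,g_{n+1})M[j]\]
is stable for every good $j$. Its length is a constant.

Let $e=(e_1,\ldots,e_q)$, and suppose that $(j,e)$ is good. Then $g_{q+1},\ldots,g_{n+1}$ is a system of parameters of $M^e[j]$, hence a regular sequence. Put
\[A^e[j]\ =\ M^e[j]/(g_{q+1},\ldots,g_{n+1})M^e[j].\]
For $q=0$ this is $B[j]\ot W$.

\begin{prop}\label{blocks}
There are constants $k_1,\ldots,k_{n-1}$, which are positive multiples of $a$, and constants $\Gamma_0,\ldots,\Gamma_{n-1}$ with the following property. Let $0\leq q\leq n-1$, and let $e=(e_1,\ldots,e_q)$ satisfy $k_i\leq e_i<2k_i$. Suppose that $(j,e)$ is good. Then:
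\begin{enumerate}
\item $A^e[j]$ is $\Gamma_q$-uniform.
\item The identity of $M[j]\ot W$ induces a surjection $A^e[j]\to B[j]\ot W$. It sends a submodule with $\delta=0$ to a submodule with $\delta=0$ and the same $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $q$. The case $q=0$ is Lemma \ref{sum}. Let $q\geq1$, and suppose that $k_1,\ldots,k_{q-1}$ and $\Gamma_{q-1}$ are chosen. Put $\hat e=(e_1,\ldots,e_{q-1})$. It ranges over a finite set.

Let $(j',\hat e)$ be good. By \eqref{seq}, the Hilbert series of $A^{\hat e}[j']$ divided by $\dim W$ is determined by $j'$, $\hat e$, $a$, the $b_i$ and the Hilbert function of $M$. Replacing $j'$ by $j'+a$ only shifts this module. So there is a constant integer $\tau\geq1$ such that
\begin{equation}\label{range}
A^{\hat e}[j']_t\neq0\quad\Longrightarrow\quad|j'+at|\leq\tau.
\end{equation}

Take $i=q$ in \eqref{seq}, and reduce modulo $g_{q+1},\ldots,g_{n+1}$. This is a regular sequence on $M^e[j]$, so we get an exact sequence
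\[0\lra A''\lra A'\lra A\lra0,\qquad A=A^e[j].\]
The element $g=g_q$ is a non-zero-divisor on $A'$ and $A''$. Let $B'$ be its kernel on $A$. The snake lemma gives an exact sequence
\[0\lra B'(-b_q)\lra A^{\hat e}[j-e_q]\lra A^{\hat e}[j]\lra A/gA\lra0.\]
If $e_q>2\tau$, the middle map vanishes by \eqref{range}. Then
\[A/gA=A^{\hat e}[j],\qquad B'\simeq A^{\hat e}[j-e_q](b_q).\]
Both modules are $\Gamma_{q-1}$-uniform, and each is concentrated in an interval of length $2\tau$.

The lowest degree of $A$ is that of $A/gA$, and its highest degree is that of $B'$. By \eqref{range} their difference $D$ is at least $(e_q-2\tau)/a-b_q$. After a shift, Theorem \ref{exch} therefore applies with $b=b_q$, $s=2\tau$, $C=\Gamma_{q-1}$, as soon as $e_q$ is at least some constant. We take for $k_q$ a positive multiple of $a$ exceeding this constant, and we put $\Gamma_q=C_1$. This proves (1). For (2), compose $A\to A/gA=A^{\hat e}[j]$ with the surjection given by the induction hypothesis, and use Theorem \ref{exch}(2).
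\end{proof}

\section{Stability of the restrictions}

We keep the notations of Section \ref{roots}.

\subsection{The case of arbitrary exponents}\label{crit}

Let $e=(e_1,\ldots,e_{n-1})$, so that $\ke^e$ has dimension $1$. A submodule of $M^e[j]$ is called \emph{invariant} if the subsheaf $\kf\subset\ke^e$ that it defines satisfies $L_i(\kf(-1))\subset\kf$ for all $i$. The saturation of an invariant submodule is invariant.

\begin{prop}\label{all}
Suppose that $e_i\geq k_i$ for all $i$, and that $(j,e)$ is good. Put $N=M^e[j]$. Then the identity of $M[j]\ot W$ induces a surjection $\pi:N\to B[j]\ot W$, and every invariant submodule $K\subset N$ satisfies $\delta(K)\geq0$.

If moreover $K$ is saturated and $\delta(K)=0$, then $N/K$ is zero or Cohen--Macaulay of dimension $2$, and
\[\delta(\pi(K))=0,\qquad\rho(\pi(K))=\rho(K).\]
\end{prop}

\begin{proof}
We use induction on $\sum e_i$.

Suppose first that $e_i<2k_i$ for all $i$. Proposition \ref{blocks} gives $\pi$, and shows that $A^e[j]=N/(g_n,g_{n+1})N$ is semi-stable. By Lemma \ref{easy}, so are $N/g_nN$ and $N$.

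Let $K$ be saturated with $\delta(K)=0$. Then $K/g_nK\subset N/g_nN$ has $\delta=0$. The module $N/g_nN$ is semi-stable of dimension $1$, so \eqref{sat} shows that $K/g_nK$ is saturated. Hence $N/K$ is zero or has depth $2$. By Lemma \ref{easy} again, the image of $K$ in $A^e[j]$ has $\delta=0$ and $\rho=\rho(K)$. We conclude by Proposition \ref{blocks}(2).

Suppose now that $e_i\geq2k_i$ for some $i$. Write $L=L_i$ and $k=k_i$. Let $e'$ and $e''$ be obtained from $e$ by replacing $e_i$ by $e_i-k$ and by $k$ respectively. Since $a$ divides $k$, the pairs $(j-k,e')$ and $(j,e'')$ are good. Put
\[N'=M^{e'}[j-k],\qquad N''=M^{e''}[j].\]
Let $\kg=\ke^{\hat e}$, where $\hat e$ is obtained from $e$ by omitting $e_i$. By Lemma \ref{cm} the map $L:\kg(-1)\to\kg$ is injective, and $\ke^e=\kg/L^{e_i}\kg(-e_i)$. We thus have an exact sequence
\[0\lra N'\xrightarrow{\ L^k\ }N\lra N''\lra0.\]
The first map is injective because it is so on the associated sheaves and $N'$ has positive depth. We obtain $\pi$ by composing $N\to N''$ with the surjection for $N''$.

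Let $K'$ and $K''$ be the inverse image of $K$ in $N'$ and its image in $N''$. They are invariant. We claim that
\begin{equation}\label{mono}
\rho(K')\ \geq\ \rho(K'').
\end{equation}
Put $\kp=\kg/L\kg(-1)$, and filter $\ke^e$ by the images of the $L^t$. For $0\leq t<e_i$, the map $L^t$ identifies the $t$-th factor with $\kp(-t)$. The sheaf $\kf$ defined by $K$ has induced factors $\kf_t(-t)$, with $\kf_t\subset\kp$. Its invariance gives $\kf_0\subset\kf_1\subset\cdots\subset\kf_{e_i-1}$. Now $\rho(K'')$ is the average of $r(\kf_t)/r(\kp)$ over $0\leq t<k$, and $\rho(K')$ is its average over $k\leq t<e_i$. This proves \eqref{mono}.

The additivity of $r$ and $w$ gives (compare \cite[lemme 5.1.1]{dr})
\[\delta(K)=\delta(K')+\delta(K'')+\frac{r(N')r(N'')}{r(N)}\big(\rho(K')-\rho(K'')\big)\big(\nu(N')-\nu(N'')\big).\]
By \eqref{ver} and Lemma \ref{cm}, we have $\nu(N')-\nu(N'')=e_i/(2a)>0$. So the three terms on the right are non-negative, by induction and \eqref{mono}. Hence $\delta(K)\geq0$.

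Suppose that $K$ is saturated and $\delta(K)=0$. Then
\[\delta(K')=\delta(K'')=0,\qquad\rho(K')=\rho(K'')=\rho(K).\]
Consider the exact sequence
\[0\lra N'/K'\lra N/K\lra N''/K''\lra0.\]
It shows that $K'$ is saturated. By induction $H^1_{\mathfrak m}(N'/K')=0$, and therefore $H^0_{\mathfrak m}(N''/K'')=0$. On the other hand $\delta((K'')^{\rm sat})\geq0$ by induction, so $(K'')^{\rm sat}/K''$ has finite length by \eqref{sat}. It follows that $K''$ is saturated.

The induction hypothesis now applies to both $K'$ and $K''$. It shows that $N/K$ is zero or has depth $2$. Since $\pi(K)$ is the image of $K''$, it also gives the assertions on $\pi(K)$.
\end{proof}

\subsection{The restriction theorem}

\begin{theo}\label{main}
Let $\ke$ be a stable Cohen--Macaulay sheaf of dimension $n\geq2$ on $\PP$, and let $d_0=\max(k_1,\ldots,k_{n-1})$. Let $Z$ be defined by forms $f_1,\ldots,f_c$ of degrees $d_i\geq d_0$, with $1\leq c\leq n-1$. If $Z$ meets the support of $\ke$ properly, then $\ke_{|Z}$ is stable.
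\end{theo}

\begin{proof}
Suppose first that $c=n-1$. Put $d=(d_1,\ldots,d_{n-1})$, and choose $j$ such that $(j,d)$ is good. Let $Q=(M/(f_1,\ldots,f_{n-1})M)[j]$. Since $L_i^{d_i}=f_i\cdot I_W$, we have
\[M^d[j]\ =\ Q\ot W.\]
So $Q$ is Cohen--Macaulay, and we have to show that it is stable.

If it is not, there is a saturated submodule $F\subset Q$ with $0<\rho(F)<1$ and $\delta(F)\leq0$. The submodule $K=F\ot W$ is saturated. It is invariant, because the entries of the matrices $L_i$ are linear forms. By Proposition \ref{all} we have $\delta(K)=0$, and so $\delta(\pi(K))=0$ and $\rho(\pi(K))=\rho(F)$.

Let $G$ be the image in $B[j]$ of the inverse image of $F$ in $M[j]$. Since $\pi$ is induced by the identity of $M[j]\ot W$, we have $\pi(K)=G\ot W$. Thus $\delta(G)=0$ and $0<\rho(G)<1$. This contradicts the stability of $B[j]$.

If $c<n-1$, add general forms $f_{c+1},\ldots,f_{n-1}$ of degree $d_0$, and choose $j$ as before. These forms belong to $R$, since $a$ divides $d_0$. The module $(M/(f_1,\ldots,f_c)M)[j]$ is Cohen--Macaulay by Lemma \ref{cm}. Its quotient by the regular sequence $f_{c+1},\ldots,f_{n-1}$ is stable by the first case. So it is stable by Lemma \ref{easy}, and hence so is $\ke_{|Z}$.
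\end{proof}

\begin{rema}\label{semi}
We have $\mu(\ke_{|Z})=\mu(\ke)-\frac12\sum d_i$. So an iterated extension of stable Cohen--Macaulay sheaves of the same dimension and slope is semi-stable on all complete intersections of large degrees.

This fails for arbitrary semi-stable bundles. Let $p\in\PP^2$, and let $\ke$ be the non-trivial extension of $\ki_p$ by $\ko$. It is locally free and semi-stable. For every curve $Z$ through $p$, the quotient $\ki_p\ko_Z$ of $\ke_{|Z}$ has slope less than $\mu(\ko_Z)=\mu(\ke_{|Z})$.
\end{rema}

\subsection{Vector bundles on smooth varieties}

\begin{coro}\label{bundles}
Let $X\subset\PP$ be a smooth irreducible variety of dimension $n\geq2$, and $P$ a polynomial. There is an integer $d_0$ with the following property. Let $Z\subset X$ be a subscheme of codimension $c$, $1\leq c\leq n-1$, defined by sections of $\ko_X(d_1),\ldots,\ko_X(d_c)$, where all $d_i\geq d_0$. Let $\ke$, $\ke'$ be stable vector bundles on $X$ with Hilbert polynomial $P$. Then $\ke_{|Z}$ is stable, and $\ke_{|Z}\simeq\ke'_{|Z}$ implies $\ke\simeq\ke'$.
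\end{coro}

\begin{proof}
These bundles form a bounded family (cf.\ \cite[3.3]{hl} and \cite[Theorem 4.2]{la}). So do their duals, and the bundles $\ke^\vee\ot\ke'$. By Serre's vanishing theorem and Serre duality, only finitely many functions $(i,t)\mapsto h^i(\ke(t))$ occur. Sections of $\ko_X(d)$ extend to $\PP$ for $d$ large. So the first assertion follows from Theorem \ref{main}.

We can also assume that $H^i(\ke^\vee\ot\ke'(-t))=0$ for $i<n$ and $t\geq d_0$. The Koszul resolution of $\ko_Z$ then shows that
\[\Hom(\ke,\ke')\lra\Hom(\ke_{|Z},\ke'_{|Z})\]
is surjective. A non-zero morphism $\ke\to\ke'$ is injective by stability. It is an isomorphism because the Hilbert polynomials agree.
\end{proof}

\subsection{Application to multiple curves}\label{mult}

Let $X\subset\PP$ be a smooth irreducible variety of dimension $n\geq2$, and $\ke$ a stable vector bundle on $X$. Let $C\subset X$ be a curve cut out by forms $h_1,\ldots,h_{n-1}$. By Corollary \ref{bundles}, $\ke$ is stable on the multiple curve defined by $h_1^{m_1},\ldots,h_{n-1}^{m_{n-1}}$ as soon as all the $m_i$ are large. This holds however unstable $\ke_{|C}$ may be.

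If $n=2$ and $C$ is smooth, this multiple curve is primitive in the sense of \cite{dr}. By \cite[th\'eor\`eme 5.2.1]{dr}, over $\mathbb C$ a vector bundle on it is stable when its restriction to $C$ is stable. We obtain stable bundles for which this condition fails. For example, the tangent bundle of $\PP^2$ is stable on every plane multiple line of large multiplicity, although its restriction to the line is $\ko(2)\oplus\ko(1)$.

\end{document}
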